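\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}{Observation}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\dsum}{d_{\rm sum}}
\newcommand{\davg}{d_{\rm avg}}
\newcommand{\OPT}{{\rm OPT}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Ex}{\mathit{Ex}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\MSDS}{\textsc{Max-Sum Diverse Solutions}}
\newcommand{\FE}{\textsc{Farthest Extension}}

\title{An Optimal Framework to Turn Approximation Algorithms into Algorithms for Finding Diverse Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

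\begin{abstract}
Users of an optimization algorithm often want several substantially different solutions to choose from.
A standard formulation asks for $k$ distinct solutions that maximize the sum of their pairwise weighted Hamming distances.
Hanaka et al.\ approximated this problem within $\max(1-2/k,1/2)$, assuming that the $k$ best solutions can be enumerated exactly.
We determine the best possible factor, for exact as well as for approximate enumeration.
If the $k$ solutions farthest from a given set can be enumerated within a factor $\alpha\in(0,1]$, then a deterministic polynomial-time algorithm achieves the factor $\alpha(1-\alpha/k)$.
For every $k\ge2$ and every $\alpha$, any constant improvement is NP-hard and requires exponentially many queries in the oracle model.
In particular, the approximation threshold for finding $k$ diverse maximum independent sets in a perfect graph is exactly $1-1/k$.
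\end{abstract}

\section{Introduction}

An optimization model rarely contains everything that its user cares about.
It is therefore helpful to offer several solutions and leave the final choice to the user, provided that these solutions are not small variations of each other.
This leads to the problem of finding \emph{diverse} solutions, which has been studied in many communities (see~\cite{EB} for a survey).
On the theoretical side, there are fixed-parameter algorithms~\cite{Baste,Fomin}, and there are polynomial-time algorithms for particular objects such as shortest paths and bipartite matchings~\cite{Paths}.
In general, however, the problem is NP-hard even when one solution is easy to find, and one has to resort to approximation.

Hanaka et al.~\cite{Hanaka} gave a general framework for the case where diversity is the sum of pairwise weighted Hamming distances.
Their main theorem turns a top-$k$ enumeration algorithm into a $\max(1-2/k,1/2)$-approximation algorithm for finding $k$ distinct solutions.
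It simulates the local search of Cevallos et al.~\cite{CEZ19} with $O(k^2\log k)$ calls to the enumeration algorithm.
The same local search in fact has factor $(k-1)/(k+1)$, as used by G\'alvez et al.~\cite{Galvez}.
When duplications are allowed, Hanaka et al.\ also obtained the factor $(1-\varepsilon)(1-1/k)$, either in expectation or in time exponential in $k$.

For many problems, including those with a budget on the cost of a solution, the required subroutine can only be implemented approximately.
Gao et al.~\cite{Gao} showed that an $\alpha$-approximation of the farthest solution yields the factor $\alpha/2$.
By an analysis of Austrin et al.~\cite{Austrin}, local search improves this to
\begin{equation}\label{eq:old}
 \max\left(\frac{\alpha}{2},\ \frac{\alpha(k-1)}{(2-\alpha)k+\alpha}\right);
\end{equation}
see Goswami and Srinivasan~\cite{GS}.
For $\alpha<1$, this bound stays away from $\alpha$ however large $k$ is.
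To our knowledge, no matching lower bound was known for any of these frameworks.

Our main result is a deterministic framework with the factor
\[
 \alpha\left(1-\frac{\alpha}{k}\right),
\]
together with a proof that this factor is optimal for every $k\ge2$ and every $\alpha\in(0,1]$.
The framework assumes an $\alpha$-approximate enumeration of the $k$ solutions farthest from a given set, and it outputs distinct solutions (Theorem~\ref{thm:main}).
For $\alpha=1$, the assumption is exactly that of~\cite{Hanaka}.
The factor is then $1-1/k$, and $4k+2$ calls already suffice to exceed $(k-1)/(k+1)$.
For $\alpha<1$, the factor is larger than~\eqref{eq:old} and tends to $\alpha$ as $k$ grows.
In this case we need the subroutine to accept arbitrary non-negative element weights, whereas the analyses behind~\eqref{eq:old} only query sums of distances under the input weights.

The lower bounds hold for each fixed $k$, so they have no analogue for an explicit list of solutions, where exhaustive search takes polynomial time.
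For $\alpha=1$, the hard problem is a classical one: it is NP-hard to approximate the diversity of $k$ maximum independent sets of a perfect graph within $1-1/k+\varepsilon$ (Theorem~\ref{thm:perfect}).
The closest earlier result that we know is the APX-hardness of finding a largest $2$-colorable induced subgraph of a perfect graph~\cite{DF}.
We extend our reduction to every $\alpha$ (Theorem~\ref{thm:alpha}) and give an unconditional bound in the oracle model (Theorem~\ref{thm:oracle}).

Several ingredients come from earlier work.
Cevallos et al.~\cite{CEZ16} introduced a concave relaxation for explicit point sets and rounded it by pairwise moves, as in pipage rounding~\cite{AS}.
We solve such a relaxation by the Frank--Wolfe method~\cite{FW,Clarkson}, which Hanaka et al.\ used for the case with duplications.
Our analysis compares the current point with a \emph{shrunken} optimum, and this is where the formula $\alpha(1-\alpha/k)$ arises.
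To obtain distinct solutions, we repeatedly halve a multiset along a matching, a device known from discrepancy theory~\cite{CM}.
That forbidding repetitions need not increase the variance of a sample is also known in survey sampling~\cite{Gabler}.
Our reduction adapts the multi-prover system and the partition gadget of Feige~\cite{Feige}.

Section~\ref{sec:prel} introduces notation and approximate enumeration.
Section~\ref{sec:framework} presents the framework, and Section~\ref{sec:appl} gives applications.
Section~\ref{sec:lower} proves that the framework is optimal, and Section~\ref{sec:concl} lists remaining questions.

\section{Preliminaries}\label{sec:prel}

Let $[r]=\{1,\dots,r\}$, and let $E$ be a set of $n\ge1$ elements.
The characteristic vector of $X\subseteq E$ is denoted by $\mathbf 1_X$.
For $u\colon E\to\mathbb Q_{\ge0}$, we write $u(X)=\sum_{e\in X}u(e)$ and $d_u(X,Y)=u(X\sd Y)$.
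The weighted Hamming distance $d_u$ satisfies the triangle inequality.

Fix $w\colon E\to\mathbb Q_{\ge0}$.
For a multiset $\Y=\{Y_1,\dots,Y_N\}$ of $N\ge2$ subsets of $E$, we let
\[
 \dsum(\Y)=\sum_{i<j}d_w(Y_i,Y_j),\qquad \davg(\Y)=\dsum(\Y)\Big/\binom N2 .
\]

\begin{definition}[\MSDS]
The input consists of $E$, $w$, an integer $k\ge2$, and an implicitly given family $\X\subseteq2^E$ of feasible solutions with $|\X|\ge k$.
The goal is to choose a set $\Y$ of $k$ distinct members of $\X$ with maximum $\dsum(\Y)$.
We denote this maximum by $\OPT$.
\end{definition}

Polynomial time means polynomial in $k$ and the length of the input.
The \emph{centroid} of $\Y$ is $\frac1N\sum_i\mathbf 1_{Y_i}$.
For $x\in\mathbb R^E$, we define
\[
 g(x)=\sum_{e\in E}w(e)\,x_e(1-x_e).
\]
An element lying in $m$ of the $N$ sets contributes $w(e)\,m(N-m)$ to the diversity, which gives the following.

\begin{observation}\label{obs:centroid}
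If a multiset $\Y$ of $N$ sets has centroid $x$, then $\dsum(\Y)=N^2g(x)$.
\end{observation}

\subsection{Approximate top-$k$ enumeration}

\begin{definition}\label{def:enum}
Let $0<\alpha\le1$.
An \emph{$\alpha$-approximate top-$k$ enumeration algorithm} for $\X$ receives $Z\subseteq E$ and $u\colon E\to\mathbb Q_{\ge0}$.
It returns a set $\mathcal S$ of $k$ distinct members of $\X$ such that $d_u(Y,Z)\ge\alpha\, d_u(X,Z)$ for all $Y\in\mathcal S$ and $X\in\X\setminus\mathcal S$.
\end{definition}

Let $w'(e)=-u(e)$ for $e\in Z$ and $w'(e)=u(e)$ otherwise.
Then $d_u(X,Z)=u(Z)+w'(X)$, and every $w'\colon E\to\mathbb Q$ arises in this way.
Hence the case $\alpha=1$ is top-$k$ enumeration for arbitrary signed weights, as assumed in~\cite{Hanaka}.

For any set $\Y$ of $k$ distinct feasible solutions, the answer $\mathcal S$ satisfies
\begin{equation}\label{eq:sum}
 \sum_{Y\in\mathcal S}d_u(Y,Z)\ \ge\ \alpha\sum_{X\in\Y}d_u(X,Z).
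\end{equation}
To see this, pair each member of $\mathcal S\cap\Y$ with itself and pair the remaining members arbitrarily.

In applications, we obtain enumeration algorithms from the following problem.

\begin{definition}[\FE]
Given $Z$, $u$, and disjoint sets $\In,\Ex\subseteq E$, maximize $d_u(X,Z)$ over all $X\in\X$ with $\In\subseteq X$ and $X\cap\Ex=\emptyset$, or report that there is no such $X$.
\end{definition}

The next lemma is Lawler's procedure~\cite{Lawler}; we check that it tolerates approximation.

\begin{lemma}\label{lem:lawler}
An $\alpha$-approximate top-$k$ enumeration can be performed with $O(kn)$ calls to an $\alpha$-approximation algorithm for \FE.
For $\alpha=1$, an algorithm that finds one maximum-weight member of $\X$ for arbitrary signed weights is sufficient.
\end{lemma}
\begin{proof}
We partition the solutions not yet output into classes, each described by a pair $(\In,\Ex)$, starting from $(\emptyset,\emptyset)$.
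For each non-empty class, we compute an $\alpha$-approximate representative.
In each of $k$ rounds, we output the representative $Y$ farthest from $Z$.
We then split the rest of its class into at most $n$ classes, according to the first element of $E$ on which a solution differs from $Y$.
When $Y$ is output, every remaining solution $X$ has a representative $X'$ with $d_u(Y,Z)\ge d_u(X',Z)\ge\alpha\,d_u(X,Z)$.
This proves the first claim.
For the second, we enforce $\In$ and $\Ex$ by adding a number larger than $\sum_e|w'(e)|$ to the weights in $\In$ and subtracting it from those in $\Ex$.
\end{proof}

\section{A framework with factor $\alpha(1-\alpha/k)$}\label{sec:framework}

A \emph{fractional solution} is a function $\pi\colon\X\to[0,1]$ with $\sum_X\pi(X)=k$, stored by listing its non-zero values.
Its centroid is $\frac1k\sum_X\pi(X)\mathbf 1_X$.
The framework first finds a fractional solution whose centroid $x$ has a large value $g(x)$, and then rounds it.

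Let $x^*$ be the centroid of an optimal solution, and put
\[
 M=\frac{\alpha(k-\alpha)}{k-1}\,g(x^*).
\]
By Observation~\ref{obs:centroid},
\begin{equation}\label{eq:M}
 k(k-1)M=\alpha(1-\alpha/k)\,\OPT .
\end{equation}
Thus we aim at $g(x)\approx M$ in the first step, and at diversity slightly above $k(k-1)g(x)$ in the second.

\subsection{Finding a fractional solution}

The first step is given in Algorithm~\ref{alg:fw}, where $\mathcal A$ is the enumeration algorithm and $\chi_{\mathcal S}\colon\X\to\{0,1\}$ is the indicator function of $\mathcal S$.
It calls $\mathcal A$ exactly $L$ times and does not need to know $\alpha$.

\begin{algorithm}[t]
\caption{Computing a fractional solution with $L$ calls to $\mathcal A$.}\label{alg:fw}
$\mathcal S\gets\mathcal A(\emptyset,w)$ and $\pi\gets\chi_{\mathcal S}$\;
\For{$t=1,\dots,L-1$}{
 $x\gets$ the centroid of $\pi$\;
 $Z\gets\{e: x_e>1/2\}$ and $u(e)\gets w(e)\,|1-2x_e|$ for $e\in E$\;
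 $\mathcal S\gets\mathcal A(Z,u)$\;
 $\pi\gets(1-\gamma)\pi+\gamma\chi_{\mathcal S}$, where $\gamma=2/(t+3)$\;
}
\Return $\pi$\;
\end{algorithm}

\begin{lemma}\label{lem:direction}
In any iteration, the centroid $y$ of $\mathcal S$ satisfies $\langle\nabla g(x),y-x\rangle\ge M-g(x)$.
\end{lemma}
\begin{proof}
Let $\varphi(s)=s(1-s)$.
For $z\in[0,1]^E$, let $\tilde z_e=1-z_e$ if $e\in Z$ and $\tilde z_e=z_e$ otherwise.
Then $g(\tilde z)=g(z)$ and $u(e)=w(e)\varphi'(\tilde x_e)$.
If $z$ is the centroid of some sets, then $\sum_eu(e)\tilde z_e$ is their average $d_u$-distance from $Z$.
By~\eqref{eq:sum} and the concavity of $\varphi$,
\[
 \langle\nabla g(x),y-x\rangle=\sum_eu(e)(\tilde y_e-\tilde x_e)
 \ge\sum_ew(e)\varphi'(\tilde x_e)(\alpha\tilde x^*_e-\tilde x_e)
 \ge g(\alpha\tilde x^*)-g(x).
\]
It remains to prove $g(\alpha\tilde x^*)\ge M$.
Every coordinate $s$ of $\tilde x^*$ is either $0$ or at least $1/k$.
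In the latter case,
\[
 (k-1)(1-\alpha s)-(k-\alpha)(1-s)=(1-\alpha)(ks-1)\ge0 .
\]
In both cases, $\varphi(\alpha s)\ge\frac{\alpha(k-\alpha)}{k-1}\varphi(s)$.
Summing with the weights $w(e)$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:fw}
Algorithm~\ref{alg:fw} returns a fractional solution whose centroid $x$ satisfies $g(x)\ge\bigl(1-\frac4{L+3}\bigr)M$.
\end{lemma}
\begin{proof}
The function $\pi$ is always a convex combination of indicators of $k$-element sets, and hence a fractional solution.
Consider one iteration, and let $\Delta=\langle\nabla g(x),y-x\rangle$ and $Q=\sum_ew(e)(y_e-x_e)^2$.
For every real $\lambda$,
\[
 g(x+\lambda(y-x))=g(x)+\lambda\Delta-\lambda^2Q .
\]
Since $g(y)\ge0$, we have $Q\le g(x)+\Delta$.
By Lemma~\ref{lem:direction}, the next centroid $x'=x+\gamma(y-x)$ satisfies
\[
 g(x')\ge(1-\gamma^2)g(x)+\gamma(1-\gamma)\Delta\ge(1-\gamma)\bigl(g(x)+\gamma M\bigr).
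\]
Equivalently, $M-g(x')\le(1-\gamma)(M-g(x))+\gamma^2M$.

We claim that $M-g(x)\le4M/(t+3)$ after $t$ calls.
For $t=1$, this follows from $g(x)\ge0$.
If it holds for $t$, then
\[
 M-g(x')\le\frac{4(t+1)M}{(t+3)^2}+\frac{4M}{(t+3)^2}=\frac{4(t+2)M}{(t+3)^2}\le\frac{4M}{t+4}.\qedhere
\]
\end{proof}

\subsection{Rounding to distinct solutions}

We first turn $\pi$ into a large multiset of solutions and then halve this multiset until no repetition remains.
Halving does not decrease the average distance.

\begin{lemma}\label{lem:halve}
Let $m\ge2$ and $c\ge1$ be integers, and let $\Y$ be a multiset of $2m$ sets, each occurring at most $2c$ times.
In polynomial time, we can find a submultiset $\Y'$ of $m$ sets, each occurring at most $c$ times, with $\davg(\Y')\ge\davg(\Y)$.
\end{lemma}
\begin{proof}
Consider the complete graph on the $2m$ members of $\Y$ with edge lengths $d_w$.
The round-robin schedule partitions its edges into $2m-1$ perfect matchings.
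The shortest of these has length at most $\dsum(\Y)/(2m-1)=m\cdot\davg(\Y)$.

Suppose that two copies of a set $X$ are matched to members $A$ and $B$, neither of which is a copy of $X$.
We rematch the two copies with each other, and $A$ with $B$.
By the triangle inequality, the length does not increase, while the number of pairs of identical sets grows.
After at most $m$ such steps, a set of multiplicity $\mu$ occurs in exactly $\lceil\mu/2\rceil\le c$ pairs.

Let $\Y'$ contain one member of each pair, chosen uniformly and independently.
The multiplicity bound holds for every outcome.
Each edge outside the matching survives with probability $1/4$, so
\[
 \mathbf E[\dsum(\Y')]\ge\frac14\bigl(m(2m-1)-m\bigr)\davg(\Y)=\binom m2\davg(\Y).
\]
The expectation is computable in polynomial time after fixing any of the choices.
Hence the method of conditional expectations finds a suitable $\Y'$.
\end{proof}

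\begin{lemma}\label{lem:round}
Given a fractional solution $\pi$ with centroid $x$, we can find in polynomial time a set $\Y$ of $k$ distinct solutions in its support with
\[
 \dsum(\Y)\ge\Bigl(1+\frac1{4kn}\Bigr)k(k-1)\,g(x).
\]
\end{lemma}
\begin{proof}
The support of $\pi$ has at least $k$ members.
Let $D$ be the largest distance between two of them.
If $D\ge2k\,g(x)$, we output such a pair and any $k-2$ other members.
By the triangle inequality, the diversity is at least $(k-1)D\ge2k(k-1)g(x)$.
We may thus assume $D<2k\,g(x)$.

Let $T$ be the power of two with $n\le T<2n$, and let $N=Tk$.
For a vector $z$ indexed by the support of $\pi$, define
\[
 m_e(z)=\sum_{X\ni e}z(X),\qquad \Phi(z)=\sum_ew(e)\,m_e(z)\bigl(N-m_e(z)\bigr).
\]
The polytope given by
\[
 \lfloor T\pi(X)\rfloor\le z(X)\le\lceil T\pi(X)\rceil\ \text{ for all }X,\qquad
 \sum_Xz(X)=N,\qquad m_e(z)=Nx_e\ \text{ for all }e
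\]
contains $T\pi$.
We compute one of its vertices $z$ by linear programming.
There are $n+1$ equations, so $z$ has at most $n+1$ non-integral coordinates.
Moreover, $\Phi(z)=N^2g(x)$.

As long as $z$ is not integral, it has two non-integral coordinates $X$ and $X'$, because its sum is an integer.
Let $z_s$ be obtained by adding $s$ to $z(X)$ and subtracting $s$ from $z(X')$.
Let $[-a,b]$ be the range of $s$ in which both coordinates respect their floor and ceiling bounds.
Then $a,b>0$ and $a+b\le1$.
The function $\Phi(z_s)$ is quadratic in $s$ with leading coefficient $-d_w(X,X')$.
Therefore,
\[
 \frac{b}{a+b}\Phi(z_{-a})+\frac{a}{a+b}\Phi(z_b)=\Phi(z)-ab\,d_w(X,X')\ge\Phi(z)-\frac D4 .
\]
We replace $z$ by the better endpoint.
Each step makes at least one more coordinate integral, and the last step makes two, so there are at most $n$ steps.

The final vector describes a multiset $\Y_0$ of $N$ solutions with multiplicities at most $T$.
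Using $nk\le N$, we get
\[
 \dsum(\Y_0)=\Phi(z)\ge N^2g(x)-\frac{nD}4\ge\Bigl(N^2-\frac N2\Bigr)g(x).
\]
Since $N<2kn$, it follows that
\[
 \davg(\Y_0)\ge2g(x)\,\frac{N-1/2}{N-1}\ge2g(x)\Bigl(1+\frac1{4kn}\Bigr).
\]
Applying Lemma~\ref{lem:halve} $\log_2T$ times leaves $k$ distinct solutions with at least this average distance.
\end{proof}

Lemmas~\ref{lem:fw} and~\ref{lem:round}, together with~\eqref{eq:M}, give the factor
\[
 \Bigl(1+\frac1{4kn}\Bigr)\Bigl(1-\frac4{L+3}\Bigr)\,\alpha\Bigl(1-\frac\alpha k\Bigr).
\]
For $L=16kn+1$, the product of the first two terms equals $1$.
We have proved the following theorem.

\begin{theorem}\label{thm:main}
Suppose that $\X\subseteq2^E$ has an $\alpha$-approximate top-$k$ enumeration algorithm $\mathcal A$.
Then \MSDS{} has a deterministic $\alpha(1-\alpha/k)$-approximation algorithm that calls $\mathcal A$ at most $16k|E|+1$ times and otherwise runs in polynomial time.
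Moreover, for every $L\ge1$, the factor $\bigl(1-\frac4{L+3}\bigr)\alpha(1-\alpha/k)$ is achieved with $L$ calls and additional time polynomial in $L$, $k$, and the input length.
\end{theorem}

For $\alpha=1$ and $L=4k+2$, the factor is $\frac{4k+1}{4k+5}\cdot\frac{k-1}k>\frac{k-1}{k+1}$.
As in~\cite{Hanaka}, the case $\alpha=1$ yields a PTAS when the problem is polynomial-time solvable for each fixed $k$; the exact algorithm is now needed only for $k<1/\varepsilon$.

If duplications are allowed, one solution per query is enough.
The subroutine may also return members of a relaxed family $\X'$, as bi-criteria algorithms do.

\begin{corollary}\label{cor:dup}
Let $\X\subseteq\X'\subseteq2^E$.
Suppose that, given $Z$ and $u$, we can find in polynomial time $Y\in\X'$ with $d_u(Y,Z)\ge\alpha\max_{X\in\X}d_u(X,Z)$.
Then we can find in polynomial time a multiset of $k$ members of $\X'$ whose diversity is at least $\alpha(1-\alpha/k)$ times that of any multiset of $k$ members of $\X$.
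\end{corollary}
\begin{proof}
Give each set $k$ labeled copies, treated as different solutions at distance zero, and answer a query with the $k$ copies of $Y$.
Inequality~\eqref{eq:sum} then holds for every multiset $\Y$ of $k$ members of $\X$.
This is the only property of $\mathcal A$ used in Lemma~\ref{lem:direction}, and no proof above requires distances to be positive.
\end{proof}

\section{Applications of the framework}\label{sec:appl}

By Lemma~\ref{lem:lawler} and Theorem~\ref{thm:main}, it suffices to solve or approximate \FE.

\subsection{Problems with exact algorithms}

Hanaka et al.~\cite{Hanaka} gave polynomial-time top-$k$ enumeration algorithms for matchings of cardinality at least $r$ and for common bases of two matroids.
In a perfect graph, a maximum-weight independent set can be found in polynomial time~\cite{GLS}.
After adding a large constant to all vertex weights, the same algorithm optimizes any signed weight function over the independent sets of maximum cardinality.

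\begin{theorem}\label{thm:exact}
\MSDS{} has a polynomial-time $(1-1/k)$-approximation algorithm for matchings of cardinality at least $r$, for common bases of two matroids given by independence oracles, and for maximum independent sets of perfect graphs.
\end{theorem}

\subsection{Matroid bases within a budget}

Given a matroid on $E$, costs $c\colon E\to\mathbb Q_{\ge0}$, and a budget $B$, let $\X$ be the family of bases of cost at most $B$.
An example is the family of spanning trees whose cost is within a prescribed factor of the minimum.
For this problem, Gao et al.~\cite{Gao} obtained the factor $1/4$, either with a $(1+\varepsilon)$ violation of the budget or in pseudo-polynomial time.

\begin{theorem}
For every constant $\varepsilon\in(0,1)$, \MSDS{} for bases of cost at most $B$ has a polynomial-time $(1-\varepsilon)(1-1/k)$-approximation algorithm.
\end{theorem}
\begin{proof}
We approximate \FE{} within $1-\varepsilon$ by a standard method for budgeted problems~\cite{RG,GRSZ}.
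Let $X^*$ be an optimal extension, let $t=\lceil2/\varepsilon\rceil$, and sort $E$ by non-increasing $u$.
If $|X^*\sd Z|<t$, exhaustive search finds $X^*$.
Otherwise, we try all possibilities for the first $t$ elements of $X^*\sd Z$.
The correct guess determines $X^*$ on a prefix of $E$, and every later element has weight at most $d_u(X^*,Z)/t$.

The prefix, $\In$, and $\Ex$ define a face of the base polytope.
We maximize the affine extension of $d_u(\cdot,Z)$ over the points of this face with cost at most $B$, and obtain an optimal vertex in polynomial time~\cite{GLS}.
This point is a base or lies on an edge of the face.
In the latter case, the ends of the edge are bases that differ by exchanging two elements outside the prefix~\cite{Schrijver}.
The cheaper end respects the budget and loses at most $2d_u(X^*,Z)/t\le\varepsilon\,d_u(X^*,Z)$.
We return the best feasible base over all guesses, or report infeasibility if none is found.
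\end{proof}

\subsection{Common independent sets of several matroids}

For fixed $q\ge3$ and $\varepsilon>0$, a maximum-weight common independent set of $q$ matroids can be approximated within $1/(q-1+\varepsilon)$ in polynomial time~\cite{LSV}.

\begin{theorem}
Let $q\ge3$ and $\varepsilon>0$ be constants, and let $\alpha=1/(q-1+\varepsilon)$.
\MSDS{} for common independent sets of $q$ matroids has a polynomial-time $\alpha(1-\alpha/k)$-approximation algorithm.
\end{theorem}
\begin{proof}
An instance of \FE{} is feasible exactly when $\In$ is a common independent set.
Some optimal extension avoids $Z\setminus\In$, since dropping such elements preserves feasibility and does not decrease the distance.
For extensions $X$ that avoid $Z\setminus\In$, we have $d_u(X,Z)=d_u(\In,Z)+u(X\setminus\In)$.
We contract $\In$, delete $\Ex\cup(Z\setminus\In)$, and run the algorithm of~\cite{LSV}.
The non-negative constant $d_u(\In,Z)$ does not harm its factor.
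\end{proof}

\section{Optimality of the framework}\label{sec:lower}

Throughout this section, $k\ge2$ is fixed and $w(e)=1$ for all $e$.
All three lower bounds remain valid when duplications are allowed, because we bound the distance of every pair of solutions.

\subsection{Maximum independent sets in perfect graphs}\label{sec:perfect}

An instance of \textsc{Label Cover} consists of a bipartite graph $(U,V,F)$ without isolated vertices, label sets $\Sigma_U$ and $\Sigma_V$, and a map $\rho_f\colon\Sigma_U\to\Sigma_V$ for each edge $f\in F$.
A labeling $\ell$ of the vertices \emph{satisfies} $f=uv$ if $\rho_f(\ell(u))=\ell(v)$.

\begin{theorem}[\cite{ALMSS,Raz}]\label{thm:lc}
For every $\delta\in(0,1)$, there are label sets of constant size for which it is NP-hard to distinguish instances in which some labeling satisfies all edges (yes-instances) from instances in which no labeling satisfies more than $\delta|F|$ edges (no-instances).
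\end{theorem}

By adding unused labels, we may assume $|\Sigma_V|\ge1/\delta$.
We first define a game with $k$ players.
A \emph{block} is a tuple $b=(f_1,\dots,f_k)\in F^k$, where $f_i=u_iv_i$.
The \emph{questions} of player $j\in[k]$ are the tuples in $V^{j-1}\times U\times V^{k-j}$.
Each player thus has $s=|U||V|^{k-1}\le|F|^k$ questions.
In block $b$, player $j$ is asked
\[
 q_j(b)=(v_1,\dots,v_{j-1},u_j,v_{j+1},\dots,v_k).
\]
An \emph{answer} of player $j$ is a tuple $a\in\Sigma_V^{j-1}\times\Sigma_U\times\Sigma_V^{k-j}$.
Its \emph{projection} $\rho_{j,b}(a)\in\Lambda:=\Sigma_V^k$ is obtained by replacing $a_j$ with $\rho_{f_j}(a_j)$.

A \emph{strategy} $\sigma$ of player $j$ assigns an answer to each of its questions, and we write $\sigma[b]=\rho_{j,b}(\sigma(q_j(b)))$.
A strategy is \emph{honest} if it answers all questions according to one labeling that satisfies all edges.

\begin{lemma}\label{lem:game}
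In a yes-instance, there are honest strategies $\sigma_1,\dots,\sigma_k$ of the $k$ players with $\sigma_1[b]=\dots=\sigma_k[b]$ for every block $b$.
In a no-instance, strategies $\sigma$ and $\tau$ of two different players satisfy $\sigma[b]=\tau[b]$ for at most a $\delta$ fraction of the blocks.
\end{lemma}
\begin{proof}
If all players follow the same satisfying labeling $\ell$, then $\sigma_j[b]=(\ell(v_1),\dots,\ell(v_k))$ for all $j$.

For the second claim, let $\sigma$ belong to player $i$, and fix all edges of $b$ except $f_i$.
The $i$th component of the answer of $\sigma$ now depends only on $u_i$, and that of $\tau$ depends only on $v_i$.
These components define a labeling, and $\sigma[b]=\tau[b]$ implies that this labeling satisfies $f_i$.
This happens for at most $\delta|F|$ choices of $f_i$.
\end{proof}

We next construct a graph $G$.
A \emph{position} is a pair $p=(b,z)$ of a block and a function $z\colon\Lambda\to\mathbb Z_k$.
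The set $P$ of positions satisfies $|P|=|F|^kk^{|\Lambda|}\ge s/\delta$.
The graph has two kinds of vertices.
\begin{itemize}
\item There is an \emph{answer vertex} $(j,q,a)$ for each player $j$, each question $q$ of $j$, and each answer $a$ of $j$.
Two distinct answer vertices are adjacent if they belong to different players, or to the same player and the same question.
\item For each position $p=(b,z)$, there is a clique $K_p=\{(p,c):c\in\mathbb Z_k\}$.
The vertex $(p,c)$ is adjacent to $(j,q_j(b),a)$ whenever $c\ne z(\rho_{j,b}(a))+j$ in $\mathbb Z_k$.
\end{itemize}
There are no other edges.
For fixed $k$ and $\delta$, the construction takes polynomial time.

\begin{lemma}\label{lem:graph}
The graph $G$ is perfect.
Its maximum independent sets have $s+|P|$ vertices and are exactly the sets
\[
 I_\sigma=\{(j,q,\sigma(q)):q\text{ is a question of }j\}\cup\{((b,z),\,z(\sigma[b])+j):(b,z)\in P\},
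\]
where $j\in[k]$ and $\sigma$ is a strategy of player $j$.
\end{lemma}
\begin{proof}
We use the classical facts that cliques and complements of bipartite graphs are perfect, and that perfection is preserved by disjoint union, complete join, and gluing along a clique~\cite{Schrijver}.
The answer vertices induce a complete join of $k$ disjoint unions of cliques, which is perfect.
For a block $b$, the vertices $(j,q_j(b),a)$, over all $j$ and $a$, form a clique $C_b$.
For $p=(b,z)$, all neighbors of $K_p$ outside $K_p$ lie in $C_b$.
The graph $G[K_p\cup C_b]$ is covered by two cliques and is thus the complement of a bipartite graph.
Since $G$ arises by gluing these graphs to the answer graph along the cliques $C_b$, it is perfect.

An independent set contains answer vertices of only one player, at most one per question, and at most one vertex of each $K_p$.
Its size is therefore at most $s+|P|$.
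Each $I_\sigma$ is independent and has this size.
Conversely, the answer vertices of an independent set of this size form a strategy $\sigma$ of some player $j$.
The only vertex of $K_{(b,z)}$ not adjacent to them is $((b,z),z(\sigma[b])+j)$, so the set equals $I_\sigma$.
\end{proof}

\begin{lemma}\label{lem:gap}
In a yes-instance, there are $k$ honest strategies whose sets $I_\sigma$ are pairwise disjoint.
In a no-instance, any two maximum independent sets of $G$ share at least $(1/k-\delta)(s+|P|)$ vertices.
\end{lemma}
\begin{proof}
The strategies of Lemma~\ref{lem:game} use different answer vertices.
In each $K_p$, they use $k$ different vertices because of the shift by $j$.
This proves the first claim.

For the second, let $\sigma$ and $\tau$ be strategies of players $i$ and $j$, and consider a block $b$.
If $\sigma[b]\ne\tau[b]$, then $z(\sigma[b])+i=z(\tau[b])+j$ for exactly a $1/k$ fraction of the functions $z$.
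If $\sigma[b]=\tau[b]$ and $i=j$, the equation holds for all $z$.
By Lemma~\ref{lem:game}, these two cases cover at least a $1-\delta$ fraction of the blocks.
As $s\le\delta|P|$, we obtain
\[
 \frac{|I_\sigma\cap I_\tau|}{s+|P|}\ge\frac{1-\delta}{k(1+\delta)}\ge\frac{1-2\delta}k\ge\frac1k-\delta.\qedhere
\]
\end{proof}

The optimum is thus $k(k-1)(s+|P|)$ in a yes-instance, and at most $1-1/k+\delta$ times this value in a no-instance.
Taking $\delta<\varepsilon$ gives the following counterpart of Theorem~\ref{thm:exact}.

\begin{theorem}\label{thm:perfect}
For every $k\ge2$ and $\varepsilon>0$, it is NP-hard to approximate \MSDS{} for maximum independent sets of perfect graphs within $1-1/k+\varepsilon$, even with unit weights.
\end{theorem}

\subsection{Families with approximate enumeration}

For $\alpha<1$, we thin out the solutions by a simple design.
For integers $1\le h<r$, let $\Omega$ be the set of all $h$-element subsets of $[r]$, let $\Omega_i=\{S\in\Omega:i\in S\}$ for $i\in[r]$, and let $\beta=h/r$.
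The sets $\Omega_i$ are distinct, and every member of $\Omega$ lies in exactly $h$ of them.
For all $i,j\in[r]$,
\begin{equation}\label{eq:design}
 |\Omega_i|=\beta|\Omega|,\qquad
 |\Omega_i\cap\Omega_j|\ge\frac{h(h-1)}{r(r-1)}|\Omega|\ge\Bigl(\beta^2-\frac1r\Bigr)|\Omega| .
\end{equation}

\begin{theorem}\label{thm:alpha}
For every $k\ge2$, $\alpha\in(0,1]$, and $\varepsilon>0$, there is a class of succinctly described families with a polynomial-time membership test and a polynomial-time $\alpha$-approximate top-$k$ enumeration algorithm, for which it is NP-hard to approximate \MSDS{} within $\alpha(1-\alpha/k)+\varepsilon$.
\end{theorem}
\begin{proof}
The case $\alpha=1$ is Theorem~\ref{thm:perfect}, so let $\alpha<1$.
Choose a small constant $\delta<1/k$ and a large constant $r$, and put $h=\lceil\alpha r\rceil+k$.
For large $r$, we have $h<r$ and $\beta^2>1/r$.
Given an instance of \textsc{Label Cover}, construct $G$ as above and let $E=V(G)\times\Omega$.
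The family $\X$ consists of
\begin{itemize}
\item the \emph{thin} sets $I_\sigma\times\Omega_i$, for all strategies $\sigma$ and all $i\in[r]$, and
\item the \emph{full} sets $I_\sigma\times\Omega$, for all honest strategies $\sigma$.
\end{itemize}
Membership is easy to test, because $I_\sigma$ determines $\sigma$, and an honest strategy determines its labeling.

The enumeration algorithm returns the $k$ thin sets farthest from $Z$.
For each $i$, finding a maximum-weight set of the form $I_\sigma\times\Omega_i$ is a weighted problem over the maximum independent sets of $G$.
By Lemma~\ref{lem:lawler}, the algorithm runs in polynomial time.

To verify Definition~\ref{def:enum}, it suffices to consider a full set $X=I_\sigma\times\Omega$ with $D:=d_u(X,Z)>0$.
Let $X_i=I_\sigma\times\Omega_i$ and
\[
 D_i=u(Z\setminus X)+u(X_i\setminus Z).
\]
Then $D_i\le d_u(X_i,Z)$ and $D_i\le D$.
Every element of $X$ lies in exactly $h$ of the sets $X_i$, so $\sum_iD_i\ge hD\ge(\alpha r+k)D$.
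If fewer than $k$ indices satisfied $D_i\ge\alpha D$, this sum would be less than $kD+r\alpha D$.
Hence at least $k$ distinct thin sets are at distance at least $\alpha D$ from $Z$, and so is every returned set.

Let $W=(s+|P|)|\Omega|$.
In a yes-instance, Lemma~\ref{lem:gap} gives $k$ disjoint full sets, whose pairwise distances are $2W$.
In a no-instance, there are no full sets.
By Lemma~\ref{lem:gap} and~\eqref{eq:design}, any two thin sets are then at distance at most
\[
 2W\Bigl(\beta-\Bigl(\frac1k-\delta\Bigr)\Bigl(\beta^2-\frac1r\Bigr)\Bigr).
\]
As $\delta\to0$ and $r\to\infty$, we have $\beta\to\alpha$, and the factor multiplying $2W$ tends to $\alpha-\alpha^2/k$.
Suitable constants $\delta$ and $r$ therefore give the claimed gap.
\end{proof}

\subsection{An unconditional lower bound}

Finally, suppose that $\X$ is accessible only through a membership oracle and an $\alpha$-approximate top-$k$ enumeration oracle.
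As is common in oracle lower bounds, we hide a random optimum behind a family that answers almost all queries.

\begin{theorem}\label{thm:oracle}
Fix $k\ge2$, $\alpha\in(0,1]$, and $\varepsilon\in(0,1)$.
Every randomized algorithm that achieves the factor $\alpha(1-\alpha/k)+\varepsilon$ with probability at least $1/2$ makes $2^{\Omega(n)}$ oracle queries in the worst case, for infinitely many $n$.
\end{theorem}
\begin{proof}
Let $r$ be a multiple of $k$ with $r\ge8k/\varepsilon$, and also $r\ge1/(1-\alpha)$ if $\alpha<1$.
Put $h=\lceil\alpha r/k\rceil$.
Then $1\le h<r$ and
\begin{equation}\label{eq:beta}
 \alpha/k\le\beta\le\alpha/k+1/r,\qquad 1-\beta\ge\alpha(1-1/k).
\end{equation}
For a large integer $R$, let $E=\Omega\times[R]$, $A_i=\Omega_i\times[R]$, and $t=\lfloor\varepsilon n/(4k)\rfloor$.
Call $X\subseteq E$ \emph{public} if $|X\sd A_i|\le t+1$ for some $i$.
Assign each element independently and uniformly to one of $H_1,\dots,H_k$.
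The family $\X$ consists of the public sets and $H_1,\dots,H_k$.

With probability $1-2^{-\Omega(n)}$, all $H_j$ are non-empty, and then $\OPT\ge(k-1)n$.
By~\eqref{eq:design} and~\eqref{eq:beta}, any $k$ public sets have diversity at most
\[
 \binom k2\Bigl(2n\Bigl(\beta-\beta^2+\frac1r\Bigr)+2(t+1)\Bigr)
 \le(k-1)n\Bigl(\alpha\Bigl(1-\frac\alpha k\Bigr)+\frac{3\varepsilon}4\Bigr).
\]
A successful algorithm must therefore output some $H_j$.

Fix a query $(Z,u)$.
We claim that the $k$ public sets farthest from $Z$, with ties broken by a fixed rule, form a valid answer with probability $1-2^{-\Omega(n)}$, uniformly in the query.
Let $J$ consist of the $t$ heaviest elements, let $\theta=\min_{e\in J}u(e)$, and put
\[
 \mu=\frac1k\,u(E\setminus(J\cup Z))+\Bigl(1-\frac1k\Bigr)u(Z\setminus J).
\]
By~\eqref{eq:beta}, the average distance from $Z$ of the sets $(J\setminus Z)\cup(A_i\setminus J)$, $i\in[r]$, is at least $u(J)+\alpha\mu$.
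Take the farthest of them and flip any one element outside $J$.
This gives $n-t\ge k$ distinct public sets at distance at least
\[
 u(J)-\theta+\alpha\mu\ \ge\ \alpha\bigl(u(J)-\theta+\mu\bigr).
\]
It remains to show that $d_u(H_j,Z)\le u(J)-\theta+\mu$ with high probability.
If $\theta=0$, this always holds.
Otherwise, let $\xi_e$ be the indicator of the event $e\in H_j\sd Z$.
These variables are independent with means at most $1-1/k$, and
\[
 d_u(H_j,Z)\le u(J)-\theta\sum_{e\in J}(1-\xi_e)+\sum_{e\notin J}u(e)\xi_e .
\]
The right-hand side has mean at most $u(J)-\theta t/k+\mu$, and each of its $n$ random terms ranges over an interval of length at most $\theta$.
By Hoeffding's inequality~\cite{Hoeffding}, it exceeds $u(J)-\theta+\mu$ with probability at most $\exp(-2(t/k-1)^2/n)=2^{-\Omega(n)}$.
A union bound over $j$ proves the claim.

Let the enumeration oracle give this public answer whenever it is valid, and an exact answer otherwise.
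Fix the random bits of an algorithm making at most $Q$ queries, and run it on the family of public sets alone.
This determines its queries and its output independently of $H_1,\dots,H_k$.
A fixed set equals some $H_j$ with probability at most $k(1-1/k)^n$.
Hence, with probability $1-(Q+k)2^{-\Omega(n)}$, the run on $\X$ is identical and outputs no $H_j$.
Averaging over the random bits shows that $Q=2^{\Omega(n)}$ is necessary.
\end{proof}

\section{Conclusion}\label{sec:concl}

An $\alpha$-approximate top-$k$ enumeration algorithm yields the factor $\alpha(1-\alpha/k)$ for \MSDS{}, and no general framework can improve this by a constant for any $k$ and $\alpha$.
Under the assumption of Hanaka et al., the threshold is $1-1/k$, and it is attained by maximum independent sets in perfect graphs.

Our lower bounds do not apply to matchings or to common bases of two matroids.
The thresholds of these two problems remain open, and any constant improvement over $1-1/k$ must use more than their enumeration algorithms.
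We also do not know whether the exact factor can be reached with a number of calls that depends only on $k$.

\end{document}
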